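\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\F}{\boldsymbol{F}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\fp}{\operatorname{f.p.}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{\bf Functional determinants of periodic operators with zero modes
in involution and the one-loop prefactor in cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The restricted functional determinant of a periodic operator is obtained
in quadratures of its zero modes for any even order, any number of fields
and any signature of the kinetic term. The assumption is that the operator
has as many zero modes in involution as it has degrees of freedom. The
roots of their Wronskian may be multiple, and additional zero modes are
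allowed. For a positive kinetic term the same quadrature gives the number
of negative modes. For the garland instantons of the cosmology driven by a
conformal field theory (CFT) the determinant is reduced to an elliptic
integral, and the locus of the second zero mode is determined. For any
mixture of conformal scalars, spinors and vectors the one-loop prefactor
is proved to be finite on every garland. As a consequence, there is at most
one $k$-fold garland for each value of the cosmological constant.
\end{abstract}

\section{Introduction}

Homogeneous perturbations of the scale factor $a(\tau)$ of a Friedmann
universe are governed by the operator
\begin{equation}
\F=-\frac{d^2}{d\tau^2}+\frac{\ddot g}{g},\qquad g\propto\dot a .
\label{scalar}
\end{equation}
In the CFT driven cosmology \cite{slih,PIQC} the saddle points of the
statistical sum are garlands. These are periodic Euclidean solutions on
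which $a$ oscillates $k$ times. The function $g$ is then a periodic zero
mode of $\F$ with $2k$ roots, and the one-loop approximation requires the
determinant $\Det_*\F$ with this mode removed.

Barvinsky and Kamenshchik \cite{BK} expressed this determinant in
quadratures of $g$, up to a constant factor, for an odd function $g$ with
two roots. Barvinsky and Nesterov \cite{BN} extended the answer to any even
number of simple roots and fixed its normalization, in agreement with the
monodromy formulas of \cite{MT,KM}. Second order matrix operators with
several zero modes were treated by Falco, Fedorenko and Gruzberg
\cite{FFG}. Their formulas contain the remaining solutions of the
homogeneous equation, which have to be found separately. For the garlands
themselves, Barvinsky and Gusev \cite{BG} pointed out that the sign of the
determinant is not fixed a priori and that the prefactor could diverge.
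They examined the case $k=1$ numerically.

Here we extend the quadrature formula to operators of order $2m$ acting on
$n$ real fields, and we settle the questions of sign and divergence for
all $k$. The operators are
\begin{equation}
\F=(-1)^m\sigma\frac{d^{2m}}{d\tau^{2m}}
+\sum_{j,l=0}^{m-1}(-1)^j\frac{d^j}{d\tau^j}\,V_{jl}(\tau)\,
\frac{d^l}{d\tau^l},\qquad \varphi(\tau+T)=U\varphi(\tau).
\label{operator}
\end{equation}
The constant signature matrix $\sigma$ is diagonal with entries $\pm1$, and
$U$ is an orthogonal matrix commuting with $\sigma$. The smooth real
matrices $V_{jl}=V_{lj}^T$ satisfy $V_{jl}(\tau+T)=UV_{jl}(\tau)U^{-1}$.
Every symmetric operator of even order with a positive leading coefficient
takes this form with $\sigma=1$ after a rescaling and a time dependent
rotation of $\varphi$. Indefinite $\sigma$ occur in minisuperspace models.
We define
\begin{equation}
\Det_*\F=\lim_{\mu\to0}\mu^{-\dim\ker\F}\,\Det\big(\sigma(\F+\mu)\big)
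\label{def}
\end{equation}
in the $\zeta$-function normalization. For $\sigma=1$ this is the
regularized product of the nonzero eigenvalues, including its sign.

The number of degrees of freedom is $N=mn$. We assume that $\F$ has $N$
linearly independent zero modes in involution, which means that their
pairwise symplectic products vanish. This is automatic for (\ref{scalar}).
It also holds on any periodic orbit with $N$ independent commuting
integrals of motion, whose Hamiltonian vector fields supply the modes.

Let the modes be the columns of an $n\times N$ matrix $G(\tau)$. Let $X$ be
their $N\times N$ Wronskian matrix, with block rows
$G,\dot G,\dots,G^{(m-1)}$. We call the roots $\tau_i$ of $\det X$
caustics. Put $K=\diag(0,\dots,0,\sigma)$ and
\begin{equation}
\Delta=\fp\oint d\tau\,X^{-1}KX^{-T},\qquad
\varPsi(\tau)=G(\tau)\,\fp\int_{\tau_*}^\tau d\tau'\,X^{-1}KX^{-T}.
\label{Delta}
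\end{equation}
The finite part is obtained by removing the intervals $|\tau-\tau_i|<t$ and
keeping the constant term of the expansion at $t\to0$. The point $\tau_*$
is any point other than a caustic. We show that these expressions are well
defined whenever the roots of $\det X$ have finite order, and that this is
always so for $\sigma=1$. In the remaining cases $\Delta$ and $\varPsi$ are
defined by the nonsingular quadrature of Sect.~3.

Let $c_1,\dots,c_r$ be an orthonormal basis of the kernel of the symmetric
matrix $\Delta$, and let $\det'\Delta$ be the product of its nonzero
eigenvalues. Our main result is that $\F$ has exactly $N+r$ zero modes,
namely the columns of $G$ and the functions $\varPsi c_a$, and that
\begin{equation}
\Det_*\F=(-1)^r(\det U)^m\,\det Q\;\det{}'\Delta .
\label{main}
\end{equation}
Here $Q$ is the Gram matrix of these $N+r$ modes in $L^2$ over one period.
For $\sigma=1$ the number $n_-$ of negative eigenvalues of $\F$ is
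\begin{equation}
n_-(\F)=\nu-n_-(\Delta)-r,\qquad \nu=\sum_i\dim\ker X(\tau_i),
\label{index}
\end{equation}
where the sum runs over the caustics in one period. The number of modes in
the assumption cannot be lowered. Indeed, adding a decoupled field with an
arbitrary potential changes the determinant and leaves the given modes
unchanged.

For (\ref{scalar}) we have $\Delta=\fp\oint d\tau/g^2$. A segment between
two roots $\tau_\pm$ contributes
$\varPsi_-\dot\varPsi_--\varPsi_+\dot\varPsi_+$, where
$\varPsi_\pm=\varPsi(\tau_\pm)$. So the case $N=1$, $r=0$ of (\ref{main})
reproduces \cite{BK,BN}. (The Faddeev--Popov determinant of \cite{BK}
corresponds to $\Det_*\F/Q$.)

For the garlands the one-loop prefactor is \cite{PIQC,NB}
\begin{equation}
P={\rm const}\times|Y|^{-1/2},\qquad Y=1-\Delta\,F''(\eta),
\label{Y}
\end{equation}
where $F(\eta)$ is the free energy of the conformal fields and $\eta$ is
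the period in conformal time. For any mixture of conformal scalars, Weyl
spinors and vectors we prove the following.
\begin{enumerate}
\item[(i)] In the plane of the cosmological and radiation constants,
$\Delta$ vanishes on exactly one curve. The operator (\ref{scalar}) has
$2k$ negative modes on one side of it and $2k-1$ on the other.
\item[(ii)] Every garland with $k\ge2$ has $\Delta>0$, hence $2k$ negative
modes, no second zero mode and $Y>1$.
\item[(iii)] Every garland has $Y>0$. For each $k$ and each cosmological
constant there is at most one $k$-fold garland.
\item[(iv)] As $k\to\infty$, $Y\sim\frac58\ln k$ for any field content.
\end{enumerate}

Several tools used below are known. The monodromy representation of
Sect.~2 goes back to Forman \cite{Forman} and to Burghelea, Friedlander and
Kappeler \cite{BFK}, and we rederive it to fix the constant. The
nonsingular quadrature of Sect.~3 is of the type introduced by Rofe-Beketov
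\cite{RB}, whose scalar version was used at band edges by Schmidt
\cite{Schmidt}. General index theorems in terms of the Maslov index are
given in \cite{Duistermaat,Zhu}. For $m=1$, Eq.~(\ref{index}) is closely
related to the Routh reduction formulas of Bolotin and Treschev \cite{BT},
and we do not claim it as new in that case.

\section{Monodromy expression for the determinant}

Put $x=(\varphi,\dot\varphi,\dots,\varphi^{(m-1)})$, and let
$p=(p_0,\dots,p_{m-1})$ be the Ostrogradsky momenta. The equation
$\F\varphi=0$ is equivalent to
\begin{equation}
\dot z={\cal A}z,\qquad z=\begin{pmatrix}x\\p\end{pmatrix},\qquad
{\cal A}=\begin{pmatrix}A&K\\V&-A^T\end{pmatrix}.
\label{ham}
\end{equation}
Here $V=(V_{jl})$, and $A$ is the block shift with $(Ax)_j=x_{j+1}$ for
$j<m-1$ and $(Ax)_{m-1}=0$. The boundary condition is $z(T)={\cal U}z(0)$
with ${\cal U}=\diag(U,\dots,U)$. Let $\Phi(\tau)$ be the fundamental
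matrix with $\Phi(0)=1$, and let $M={\cal U}^{-1}\Phi(T)$. We claim that
for every $V$
\begin{equation}
\Det(\sigma\F)=(-1)^N(\det U)^m\det(1-M).
\label{forman}
\end{equation}

The operator $\sigma\F$ differs from $L_0=(-d^2/d\tau^2)^m+1$ by terms of
order at most $2m-2$. Its determinant is therefore $\Det L_0$ times the
Fredholm determinant of $\sigma\F L_0^{-1}$. It is an entire function of
$V$, with variation ${\rm Tr}(\delta\F\,\F^{-1})$ of its logarithm.

A source $\sum_j(-1)^jf_j^{(j)}$ in the equation for $\varphi$ adds the
column $(0,-f)$ to the right hand side of (\ref{ham}). The Green's function
of the first order system is
\[
\Phi(\tau)\big[(1-M)^{-1}-\theta(\tau'-\tau)\big]\Phi^{-1}(\tau').
\]
Its upper right block is minus the kernel of the map $f\mapsto x$, and this
block is continuous at $\tau=\tau'$. Using $\tr\delta{\cal A}=0$ and
$\delta M=M\int_0^Td\tau\,\Phi^{-1}\delta{\cal A}\,\Phi$, we get
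\begin{equation}
{\rm Tr}(\delta\F\,\F^{-1})
=-\int_0^Td\tau\,\tr\big[\delta{\cal A}\,\Phi\,(1-M)^{-1}\Phi^{-1}\big]
=\delta\ln\det(1-M).
\end{equation}
Thus the two sides of (\ref{forman}) are proportional on each complex line
in $V$ through the point $\sigma\F=L_0$, with one and the same factor.

To find the factor take $\sigma\F=(-d^2/d\tau^2)^m+\mu$ with $\mu\to0$. The
substitution $p\to\sigma p$ removes $\sigma$, and the problem splits over
the eigenvalues $e^{i\alpha}$ of $U$. For $e^{i\alpha}\ne1$ the two
determinants tend to $(2-2\cos\alpha)^m$ and $(1-e^{-i\alpha})^{2m}$. For
$e^{i\alpha}=1$ they behave as $\mu T^{2m}$ and $(-1)^m\mu T^{2m}$. In both
cases the ratio is $(-1)^me^{im\alpha}$, and the product of these ratios
gives (\ref{forman}).

\section{Basis functions and the passage through caustics}

The zero modes form a $2N\times N$ solution of (\ref{ham}),
\[
Z_1=\begin{pmatrix}X\\\Pi\end{pmatrix},\qquad Z_1^TJZ_1=0,\qquad
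J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\]
where the middle equation is the involution condition. The matrix
$\Gamma=Z_1^TZ_1$ is periodic and positive definite everywhere, including
the caustics. Define
\begin{equation}
Z_2=\begin{pmatrix}\tilde X\\\tilde\Pi\end{pmatrix}
=Z_1\Sigma+JZ_1\Gamma^{-1},\qquad
\dot\Sigma=\Gamma^{-1}Z_1^T({\cal A}J-J{\cal A})Z_1\Gamma^{-1},
\label{RB}
\end{equation}
with a symmetric initial value of $\Sigma$. Since ${\cal A}J$ and
$J{\cal A}$ are symmetric, $\Sigma$ stays symmetric.

The columns of $Z_1$ and $JZ_1$ form a basis, so it suffices to test
$\dot Z_2-{\cal A}Z_2$ against them. Multiplication by $Z_1^T$ gives zero
by the equation for $\Sigma$. Multiplication by $(JZ_1)^T$ gives zero
because $J{\cal A}J={\cal A}^T$ and
$\dot\Gamma=Z_1^T({\cal A}+{\cal A}^T)Z_1$. Hence $Z=(Z_1,Z_2)$ is a
fundamental matrix. It satisfies $Z^TJZ=J$ and
\begin{equation}
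Z(\tau+T)={\cal U}Z(\tau)M_0,\qquad
M_0=\begin{pmatrix}1&\Delta\\0&1\end{pmatrix},\qquad
\Delta=\oint d\tau\,\dot\Sigma .
\label{M0}
\end{equation}
We take (\ref{M0}) as the general definition of $\Delta$, and the top $n$
rows of $\tilde X$ as the general definition of $\varPsi$. A constant shift
of $\Sigma$ adds to $\varPsi$ a combination of the columns of $G$, which
does not change $\det Q$.

It remains to identify these definitions with (\ref{Delta}). Away from the
caustics put $S=X^{-1}\tilde X$. Since $Z$ is symplectic, $S$ is symmetric
and $\tilde\Pi=\Pi S+X^{-T}$. Then (\ref{ham}) and (\ref{M0}) give
\begin{equation}
\dot S=X^{-1}KX^{-T},\qquad S(\tau+T)=S(\tau)+\Delta,\qquad \varPsi=GS .
\label{S}
\end{equation}
At a root of $\det X$ of finite order, $S$ is a negative power of
$\tau-\tau_i$ times a smooth function. The expansion of
$S(\tau_i+t)-S(\tau_i-t)$ contains only odd powers of $t$, so it has no
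constant term. Therefore the finite part of the integral of $\dot S$ equals
the increment of $S$, whatever the order of the poles. With the shift of
$\Sigma$ chosen so that $S(\tau_*)=0$, this proves (\ref{Delta}).
Appendix~A shows that for $\sigma=1$ all roots have finite order.

\section{The determinant and the case of additional zero modes}

By (\ref{M0}), a solution $Z_1\alpha+Z_2\beta$ obeys the boundary condition
if and only if $\Delta\beta=0$. This gives the $N+r$ zero modes listed in
the Introduction.

The shift $\F\to\F+\mu$ adds $\mu\,\diag(1,0,\dots,0)$ to $V$. Write the
new fundamental matrix as $Z{\cal R}$ with ${\cal R}(0)=1$, and use
\[
Z^{-1}=\begin{pmatrix}\tilde\Pi^T&-\tilde X^T\\-\Pi^T&X^T\end{pmatrix}.
\]
To first order in $\mu$ this gives
\begin{equation}
{\cal R}(T)=1+\mu\int_0^Td\tau
\begin{pmatrix}-\varPsi^TG&-\varPsi^T\varPsi\\G^TG&G^T\varPsi\end{pmatrix}
+O(\mu^2).
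\end{equation}
The matrix $M$ is conjugate to $M_0{\cal R}(T)$, so
$\det(1-M)=\det\big(M_0^{-1}-{\cal R}(T)\big)$. Interchange the two block
columns and reverse the sign of the lower block row. Each operation
contributes $(-1)^N$, and we obtain
\begin{equation}
\det(1-M)=\det\left[\begin{pmatrix}-\Delta&0\\0&0\end{pmatrix}
+\mu\int_0^Td\tau
\begin{pmatrix}\varPsi^T\varPsi&\varPsi^TG\\G^T\varPsi&G^TG\end{pmatrix}
+O(\mu^2)\right].
\end{equation}
In an orthonormal eigenbasis of $\Delta$, exactly $N+r$ rows vanish at
$\mu=0$. After these rows are divided by $\mu$, the matrix has a block
triangular limit with determinant $(-1)^{N-r}\det'\Delta\,\det Q$.
Together with (\ref{def}) and (\ref{forman}) this proves (\ref{main}).

The following example has both degenerate caustics and additional zero
modes. Take $\F=(d^2/d\tau^2+1)(d^2/d\tau^2+4)$, $T=2\pi$, $U=1$ and
$G=(\sin\tau,\sin2\tau)$. Then $\det X=-2\sin^3\tau$ has two triple roots,
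and $\nu=2$. The integrand of (\ref{Delta}) has fourth order poles and the
periodic primitive
\[
S_{11}=-\tfrac13\cot^3\tau,\qquad S_{12}=\frac1{6\sin^3\tau},\qquad
S_{22}=-\tfrac14\cot\tau-\tfrac1{12}\cot^3\tau .
\]
Hence $\Delta=0$, $r=2$ and
$\varPsi=(\frac13\cos\tau,-\frac16\cos2\tau)$. Equations (\ref{main}) and
(\ref{index}) give $\Det_*\F=\pi^4/324$ and $n_-(\F)=0$. The eigenvalues
$(l^2-1)(l^2-4)$, $l\in\mathbb Z$, are indeed nonnegative, and the
regularized product of the nonzero ones is
\[
4\,\frac{(2\pi)^4}{2^8}\prod_{l\ge3}\Big(1-\frac1{l^2}\Big)^2
\Big(1-\frac4{l^2}\Big)^2=\frac{\pi^4}{324}.
\]

\section{The number of negative modes}

Let $\sigma=1$. Divide the period at points $s_0<\dots<s_L=s_0+T$ which are
not caustics. Choose the segments so short that each contains at most one
caustic, and that on each the quadratic form of $\F$ is positive definite
for functions with $x=0$ at both ends.

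Every $\varphi$ is then uniquely the sum of a piecewise solution with
continuous $x$ and a function with all $x(s_j)=0$. The two parts are
orthogonal with respect to the form. So $n_-(\F)$ is the negative index of
the form on piecewise solutions.

On the $j$-th segment write $z=Z_1\alpha_j+Z_2\beta_j$ and $x=Xv$, so that
$v=\alpha_j+S\beta_j$. Then
\[
v(s_j)-v(s_{j-1})=\Delta_j\beta_j,\qquad \Delta_j=S(s_j)-S(s_{j-1}).
\]
The matrix $\Delta_j$ is invertible, because the boundary value problem on
the segment is uniquely solvable. The contribution of a segment to the form
is the increment of $x^Tp=v^TX^T\Pi v+v^T\beta_j$. The first term cancels
in the sum over the period. We are left with the form
\begin{equation}
\sum_j\beta_j^T\Delta_j\beta_j\qquad\text{on the subspace}\qquad
{\cal W}=\Big\{\sum_j\Delta_j\beta_j=0\Big\},
\end{equation}
which does not depend on the remaining variable $v(s_0)$.

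Without the constraint this form is nondegenerate. The orthogonal
complement ${\cal W}^\perp$ with respect to it consists of the sequences
with all $\beta_j$ equal. There the form has the matrix
$\sum_j\Delta_j=\Delta$, and $\dim({\cal W}\cap{\cal W}^\perp)=r$. The
negative index of a nondegenerate form is the sum of its indices on
${\cal W}$ and ${\cal W}^\perp$ and the dimension of their intersection.
Hence
\begin{equation}
\sum_jn_-(\Delta_j)=n_-(\F)+n_-(\Delta)+r .
\end{equation}
On a segment without a caustic $\Delta_j>0$, by (\ref{S}) and $K\ge0$. On a
short segment around a caustic $n_-(\Delta_j)=\dim\ker X(\tau_i)$, as shown
in Appendix~A. This proves (\ref{index}).

\section{The determinant of garland instantons}

We use the model in the form given in \cite{slih,BG}. Let $3H^2$ be the
cosmological constant, $B>0$ the coefficient of the conformal anomaly and
$C$ the radiation constant. With $u=1-\dot a^2$ and $R=C-B/2$, the
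Euclidean Friedmann equation and the zero mode are
\begin{equation}
H^2a^4-a^2u+\tfrac12Bu^2+R=0,\qquad g^2=2m_P^2\,a\dot a^2(a^2-Bu).
\label{friedmann}
\end{equation}
Oscillating solutions with $a^2>Bu$ fill the domain $0<2BH^2<1$,
$B-B^2H^2<C<1/(4H^2)$. A garland is such a solution, traversed $k$ times,
which also satisfies the bootstrap equation
\begin{equation}
m_P^2R=F'(\eta),\qquad \eta=\oint\frac{d\tau}a .
\label{bootstrap}
\end{equation}
In this section we do not yet impose (\ref{bootstrap}).

As usual for periodic orbits, $\Delta$ is a derivative of the period. Let
$a(\vartheta,R)$ be the solution as a function of the conformal time
$\vartheta$, counted from a turning point. By (\ref{friedmann}),
$\partial u/\partial R=1/(a^2-Bu)$ at fixed $a$. It follows that
\[
\frac d{d\tau}\,\frac{\partial_Ra}{\partial_\vartheta a}
=-\frac{1}{2a\dot a^2(a^2-Bu)}=-\frac{m_P^2}{g^2}.
\]
The ratio on the left has at most simple poles. Differentiating
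$a(\vartheta+\eta,R)=a(\vartheta,R)$ in $R$ shows that its increment over
the period is $-\partial_R\eta$. Hence $m_P^2\Delta=\partial_R\eta$ at
fixed $B$ and $H$.

Introduce the parameters
\begin{equation}
\varepsilon=1-2BH^2,\qquad \kappa^2=\frac{4H^2R}\varepsilon,\qquad
b=\frac B{2R}.
\end{equation}
They satisfy $1/\varepsilon=1+b\kappa^2$, and the domain becomes
$0<\kappa<1$, $0<b<1/(1-\kappa^2)$. Equation (\ref{friedmann}) gives
$2H^2a^2=u\pm\sqrt{\varepsilon(u^2-\kappa^2)}$. While $a$ grows from its
minimum to its maximum, $u$ falls from $1$ to $\kappa$ with the lower sign
and returns to $1$ with the upper sign. Integrating
$d\vartheta=d\ln a/\sqrt{1-u}$ over both branches, we find
\begin{equation}
\eta=\frac{2k}{\sqrt\varepsilon}\Big\langle\frac1{1+bu^2}\Big\rangle,
\qquad
\av{\phi}\equiv\int_\kappa^1\frac{\phi(u)\,du}{\sqrt{(u^2-\kappa^2)(1-u)}}.
\label{eta}
\end{equation}
The differentiation in $R$ is done in Appendix~B. It gives the convergent
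elliptic integral
\begin{equation}
m_P^2R\,\Delta=\frac{k\,\av{w-\ell}}{2\sqrt\varepsilon\,(1+b)},\qquad
w=\frac{bu(1+u)}{1+bu^2},\qquad \ell=\frac{u-\kappa^2}{1-\kappa^2}.
\label{elliptic}
\end{equation}

The sign can now be read off. The function $w$ is strictly increasing in
$b$ and vanishes at $b=0$. At $b=1$ we have $w>u>\ell>0$ inside the
integration range. Hence for every $\kappa$ the integral $\av{w-\ell}$ has
exactly one root $b_*(\kappa)$. This root is simple and satisfies
$0<b_*<1$, so the whole curve $b=b_*(\kappa)$ lies in the domain. By
(\ref{index}) with $\nu=2k$,
\begin{equation}
\begin{array}{lll}
b>b_*:&\Delta>0,&n_-(\F)=2k,\\
b=b_*:&\Delta=0\ \text{(second zero mode)},&n_-(\F)=2k-1,\\
b<b_*:&\Delta<0,&n_-(\F)=2k-1.
\end{array}
\end{equation}
This proves (i). In particular, $\Delta>0$ whenever $C\le B$.

At $\kappa\to1$ we have $\av\ell/\av1\to3/4$ and $w\to2b/(1+b)$. So
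$b_*\to3/5$, and the curve ends on the boundary $4CH^2=1$ at
$\varepsilon=5/8$. No part of it lies at smaller $\varepsilon$. Indeed,
$w\ge2(1-\varepsilon)$ and $\av\ell<\frac34\av1$ (Appendix~B), so
$\Delta>0$ for all $\varepsilon\le5/8$.

The last conclusion disagrees with the negative sign reported numerically
in \cite{BG} for a vector field at $\varepsilon<0.35$. We note that the
period integral (4.12) of that preprint has $2\varepsilon^2dx$ in its
denominator, where its own substitution (4.10) gives $2\varepsilon dx$.
With this correction, the integral expands in the amplitude parameter $d$
of \cite{BG} as
$\pi\sqrt{2\varepsilon}\,[1+\varepsilon(8\varepsilon-5)d^2/16+\dots]$,
which confirms the threshold $5/8$.

\section{The one-loop prefactor}

For $N_0$ scalars, $N_{1/2}$ Weyl spinors and $N_1$ vectors the anomaly
coefficient is \cite{slih}
\[
\tfrac12m_P^2B=\tfrac1{480}N_0+\tfrac{11}{960}N_{1/2}+\tfrac{31}{240}N_1 .
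\]
The bootstrap equation therefore reads $1/b=\Theta(\eta)$, where
$\Theta=2F'/(m_P^2B)$. With the standard spectra on the unit 3-sphere,
$\Theta$ is a convex combination of
\begin{align}
\Theta_0&=480\sum_{j\ge1}\frac{j^3}{e^{j\eta}-1},\qquad
\Theta_{1/2}=\frac{960}{11}\sum_{j\ge1}
\frac{j(j+1)(2j+1)}{e^{(j+1/2)\eta}+1},\nonumber\\
\Theta_1&=\frac{240}{31}\sum_{j\ge2}\frac{2j(j^2-1)}{e^{j\eta}-1}.
\end{align}
Put $\gamma=-\Theta'/\Theta>0$. Then (\ref{Y}), (\ref{bootstrap}) and
(\ref{elliptic}) give
\begin{equation}
Y=1+\frac{\gamma k\,\av{w-\ell}}{2\sqrt\varepsilon\,(1+b)}.
\label{Yexact}
\end{equation}

We need two groups of inequalities. The geometric ones, proved in
Appendix~B, are
\begin{equation}
\eta\ge k\pi\sqrt{\frac2{1+b}}\,,\qquad
\av{\ell-w}\le\frac{2(1-2b/3)}{1+b}\quad\text{for } b\le1 .
\label{geom}
\end{equation}
The thermal ones, proved in Appendix~C, are
\begin{equation}
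\begin{array}{ll}
\text{(a)}\quad\Theta<1&\text{for }\eta\ge2\pi,\\[2pt]
\text{(b)}\quad-\Theta'\le\Theta+\frac{13}6&\text{for }\eta\ge\ln49,\\[2pt]
\text{(c)}\quad-\Theta'\le\frac53\Theta+\frac12&\text{for }\eta\ge\pi .
\end{array}
\label{thermal}
\end{equation}

Let $k\ge2$. If $b\le1$, then $\eta\ge2\pi$ by (\ref{geom}), and (a) gives
$b=1/\Theta>1$, a contradiction. Hence $b>1>b_*$, so $\Delta>0$ and $Y>1$.
This proves (ii).

For the positivity of $Y$ only the case $k=1$, $\Delta<0$ remains. Here
$b<1$ and $\eta>\pi$. Since $1/\varepsilon<1+b$, Eqs.~(\ref{Yexact}) and
(\ref{geom}) give
\begin{equation}
Y\ge1-\frac{\gamma\,(1-2b/3)}{(1+b)^{3/2}} .
\end{equation}
If $\eta\ge\ln49$, then (b) gives $\gamma\le1+13b/6$, and
\[
\gamma\,(1-2b/3)\le1+\tfrac32b-\tfrac{13}9b^2<(1+b)^{3/2}.
\]
If $\eta<\ln49<3.892$, then $1+b\ge2\pi^2/\eta^2>1.3$. Now (c) gives
$\gamma\le5/3+b/2$. The product $(5/3+b/2)(1-2b/3)$ decreases with $b$, so
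\[
\gamma\,(1-2b/3)<\tfrac{109}{75}<1.46<1.3^{3/2}<(1+b)^{3/2}.
\]
In both cases $Y>0$.

At fixed $H$, $k$ and field content, the garlands are the zeros of the
function $R-F'(\eta(R))/m_P^2$ on an interval of $R$. The derivative of
this function is $Y$, which is positive at every zero. So there is at most
one zero, and (iii) follows.

The restriction $k\ge2$ in (ii) is necessary. Take scalars only and move
along the curve $b=b_*(\kappa)$ with $k=1$. At $\kappa\to0$ we have
$\eta\ge\av1\to\infty$, so $b\,\Theta_0\to0$. At $\kappa\to1$ we have
$\eta\to\pi\sqrt5/2$, and the limit of $b\,\Theta_0$ exceeds
$288\,e^{-\pi\sqrt5/2}>1$. By continuity some point of the curve satisfies
the bootstrap equation, and this garland has a second zero mode.

Finally, take any sequence of garlands with $k\to\infty$. The first
inequality in (\ref{geom}) and $b=1/\Theta(\eta)$ force $b\to\infty$ and
$\eta\to\infty$. Then $\kappa\to1$, because $b<1/(1-\kappa^2)$. In this
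limit $\av1\to\pi/\sqrt2$ and $\av{w-\ell}/\av1\to5/4$, so that
\[
\eta\sim k\pi\sqrt{2/b},\qquad Y\sim\tfrac5{16}\,\gamma\eta .
\]
Let $\omega$ be the lowest frequency present. Then $\gamma\to\omega$ and
$\ln b=\omega\eta+O(1)$. The first relation now gives
$\omega\eta\sim2\ln k$, and the second becomes (iv).

\section{Conclusions}

The quadrature formula for the operator (\ref{scalar}) is the simplest case
of (\ref{main}). With $N$ zero modes in involution, the single symmetric
matrix $\Delta$ determines the restricted determinant and all further zero
modes. For a positive kinetic term it also determines, together with the
count of caustics, the number of negative modes.

In the CFT driven cosmology the second zero mode occurs only for one-fold
garlands. The factor $Y$ never vanishes, and it produces a universal
suppression $(\ln k)^{-1/2}$ of the prefactor as the garlands approach the
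maximal cosmological constant.

Two limitations should be noted. Equation (\ref{main}) does not cover
generic orbits of nonintegrable systems, which have too few zero modes.
Also, our count of negative modes refers to $\F$. The integration contour
for the full gravitational action, which includes the lapse, is a separate
question.

\appendix

\section{The structure of a caustic}

Let $\sigma=1$, and let $\tau_i$ be a caustic with
$\dim\ker X(\tau_i)=\nu_i$. The shift $\Sigma\to\Sigma+t$ replaces
$\tilde X$ by $\tilde X+tX$ and does not change the increments of $S$. At
$\tau_i$ the polynomial $\det(\tilde X+tX)$ is nonzero for $t=i$, because
$Z$ is symplectic and therefore
\[
(\tilde X+iX)(\tilde X+iX)^\dagger=\tilde X\tilde X^T+XX^T>0 .
\]
So it is nonzero for some real $t$, and we may assume that $\tilde X$ is
invertible near $\tau_i$. The matrix $W=\tilde X^{-1}X$ is smooth and
symmetric, and $\dot W=-\tilde X^{-1}K\tilde X^{-T}$.

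For a constant unit vector $c$ put
$y=\tilde X^{-T}c=(y_0,\dots,y_{m-1})$. Then $c^T\dot Wc=-|y_{m-1}|^2$. By
(\ref{ham}),
\[
\dot y_j=-y_{j-1}+\Lambda_j\,y_{m-1},\qquad 1\le j\le m-1,
\]
with smooth matrices $\Lambda_j$. If $y_{m-1}$ and its first $m-1$
derivatives vanished at $\tau_i$, these equations would give successively
$y_{m-2}(\tau_i)=\dots=y_0(\tau_i)=0$, which is impossible. So the Taylor
polynomial of $y_{m-1}$ of degree $m-1$ has norm bounded below uniformly
in $c$. Integrating, we find for some $C_0>0$ and all small $t>0$
\begin{equation}
W(\tau_i+t)\le W(\tau_i)-C_0t^{2m-1},\qquad
W(\tau_i-t)\ge W(\tau_i)+C_0t^{2m-1}.
\end{equation}
By the minimax principle, the $\nu_i$ eigenvalues of $W$ that vanish at
$\tau_i$ pass from positive to negative values, with modulus at least
$C_0t^{2m-1}$. Thus the root of $\det X$ is isolated and has order at most
$(2m-1)\nu_i$.

Let $W_-$ and $W_+$ be the values of $W$ at the left and right ends of a
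short segment around $\tau_i$. We have shown that $W_->W_+$ and
$n_-(W_+)-n_-(W_-)=\nu_i$. Also $\Delta_j=W_+^{-1}-W_-^{-1}$. The two Schur
complements of the matrix
\[
\begin{pmatrix}W_+^{-1}&1\\1&W_-\end{pmatrix}
\]
are $\Delta_j$ and $W_--W_+$. Computing its negative index in both ways
gives $n_-(W_-)+n_-(\Delta_j)=n_-(W_+)$. Hence $n_-(\Delta_j)=\nu_i$.

\section{The elliptic integrals}

At fixed $B$ and $H$ the combination $\lambda=b\kappa^2$ is constant, and
$R\partial_R=\frac12\kappa\partial_\kappa$. With $u=\kappa t$ the integral
in (\ref{eta}) is
\[
f=\int_1^{1/\kappa}\frac{h(t)\,dt}{\sqrt{(t^2-1)(1-\kappa t)}},\qquad
h(t)=\frac1{1+\lambda t^2}.
\]
Split $h$ into $h(1/\kappa)=1/(1+b)$ and a remainder. The remainder
vanishes at the upper limit, so its contribution can be differentiated
under the integral sign. The terms containing the derivative of
$h(1/\kappa)$ cancel, and
\begin{equation}
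\kappa\partial_\kappa f=\frac{\kappa\partial_\kappa\av1}{1+b}
+\frac12\Big\langle\frac u{1-u}\Big(\frac1{1+bu^2}-\frac1{1+b}\Big)\Big\rangle
=\frac{\kappa\partial_\kappa\av1+\frac12\av w}{1+b}.
\end{equation}

The substitution $u=\kappa+(1-\kappa)\sin^2\psi$ turns the measure into
$2\,d\psi/\sqrt{u+\kappa}$ on $[0,\pi/2]$. Hence
$\av1=2{\sf K}/\sqrt{1+\kappa}$ and
$\av{u+\kappa}=2\sqrt{1+\kappa}\,{\sf E}$, where ${\sf K}$ and ${\sf E}$
are the complete elliptic integrals with squared modulus
$(1-\kappa)/(1+\kappa)$. The standard formula for the derivative of
${\sf K}$ gives
\[
\kappa\partial_\kappa\av1
=-\frac{{\sf E}-\kappa{\sf K}}{(1-\kappa)\sqrt{1+\kappa}}
=-\tfrac12\av\ell ,
\]
and (\ref{elliptic}) follows.

The measure $d\psi$ is symmetric about $u=(1+\kappa)/2$, and the weight
$(u+\kappa)^{-1/2}$ is decreasing. Therefore
$\av u/\av1\le(1+\kappa)/2$, and
\[
\frac{\av\ell}{\av1}\le\frac{1+2\kappa}{2(1+\kappa)}<\frac34 .
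\]
The same substitution shows that this ratio tends to $3/4$ at
$\kappa\to1$. The bound on $w$ used in Sect.~6 is
$w\ge2bu^2/(1+bu^2)\ge2b\kappa^2/(1+b\kappa^2)=2(1-\varepsilon)$.

To prove (\ref{geom}) put $u^2=\kappa^2+(1-\kappa^2)s^2$ with $s=\sin\chi$.
The measure becomes $\sqrt{1+u}\,d\chi/u$ on $[0,\pi/2]$. Since
$\sqrt{1+u}/u\ge\sqrt2$,
\[
f\ge\sqrt2\int_0^{\pi/2}\frac{d\chi}{1+bu^2}
=\frac{\pi}{\sqrt{2(1+b\kappa^2)(1+b)}} .
\]
This is the first inequality in (\ref{geom}). Next, $\ell=(u+s^2)/(1+u)$
and $u\ge s$, so
\[
\av\ell=\int_0^{\pi/2}\frac{1+s^2/u}{\sqrt{1+u}}\,d\chi
\le\int_0^{\pi/2}\sqrt{1+\sin\chi}\;d\chi=2 .
\]
The integral of the derivative of $\sqrt{(u^2-\kappa^2)(1-u)}$ vanishes,
which gives $3\av{u^2}=2\av u+\kappa^2\av1$. Using also $u\ge\ell$, we get
\[
\av w\ge\frac b{1+b}\av{u+u^2}\ge\frac{5b}{3(1+b)}\av\ell .
\]
The last two bounds give the second inequality in (\ref{geom}).

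\section{The thermal sums}

The inequalities (\ref{thermal}) are preserved by convex combinations, so
it suffices to check them for each spin. Put $q=e^{-\eta}$. The ranges (a),
(b), (c) imply $q<1/535$, $q\le1/49$ and $q<1/23$ respectively.

For scalars $\Theta_0=480\sum_jd_jq^j$, where $d_j$ is the sum of the cubes
of the divisors of $j$. We have $d_1=1$, $d_2=9$, $d_3=28$ and
$d_j<\frac54j^3$. Hence $(j-1)d_j\le9\cdot7^{j-2}$ for $j\ge2$. With
$\rho=9q^2/(1-7q)$ we get, in the three ranges,
\begin{align*}
&\text{(a)}\quad\Theta_0\le480(q+\rho)<0.92,\\
&\text{(b)}\quad-\Theta_0'-\Theta_0\le480\rho<2.1,\\
&\text{(c)}\quad-\Theta_0'-\tfrac53\Theta_0\le480\big(-\tfrac23q+\rho\big)
\le480q\big(-\tfrac23+\tfrac9{16}\big)<0 .
\end{align*}

For spinors the occupation numbers $n_j=1/(e^{(j+1/2)\eta}+1)$ satisfy
$n_j<q^{j+1/2}$ and $-n_j'\le(j+\frac12)n_j$. Also $n_1>0.99\,q^{3/2}$ in
the range (c). With $e_j=j(j+1)(2j+1)$, the relevant coefficients are
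\[
e_j=6,30,84,\dots,\qquad e_j(j-\tfrac12)=3,45,210,\dots,\qquad
e_j(j-\tfrac76)=-1,25,154,\dots
\]
In each sequence the ratios of consecutive positive terms decrease.
Geometric series therefore give
\begin{align*}
&\text{(a)}\quad\Theta_{1/2}\le\frac{960}{11}\,\frac{6q^{3/2}}{1-5q}<0.05,\\
&\text{(b)}\quad-\Theta_{1/2}'-\Theta_{1/2}\le\frac{960}{11}\,q^{3/2}
\Big(3+\frac{45q}{1-5q}\Big)<1.1,\\
&\text{(c)}\quad-\Theta_{1/2}'-\tfrac53\Theta_{1/2}\le\frac{960}{11}\,q^{3/2}
\Big(\frac{25q}{1-7q}-0.99\Big)<0.46 .
\end{align*}

For vectors the coefficients $2j^2(j^2-1)=24,144,480,\dots$ grow by a
factor of at most $6$. So for all $\eta\ge\pi$
\[
2\Theta_1\le-\Theta_1'\le\frac{240}{31}\,\frac{24q^2}{(1-q^2)^2(1-6q)}<0.48,
\]
which implies (a), (b) and (c).

\end{document}
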